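\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newcommand{\m}{\mathfrak M}
\newcommand{\ms}{\mathbf M}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\begin{document}
\baselineskip=16pt

\title[Strange duality by elementary modifications]{Strange duality for generic $K3$ surfaces by elementary modifications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the theorem of Marian and Oprea on strange duality for generic $K3$ surfaces, under weaker numerical hypotheses. On an elliptic $K3$, modifying two rigid bundles along fibers produces finitely many bundles on which the theta pairing is diagonal. These bundles are then deformed with the surface. Hilbert schemes of points, Fourier-Mukai equivalences and changes of polarization are not needed.
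\end{abstract}
\maketitle

\section{Introduction}

\subsection{The duality map}\label{setup}

Our subject is the pairing between theta functions on two moduli spaces of sheaves over a $K3$ surface. We first fix notation.

Let $(X,H)$ be a polarized complex $K3$ surface. A sheaf of rank $r$ and Euler characteristic $\chi$ has Mukai vector $v=(r,c_1,\chi-r)$, with
$$\langle v,v\rangle=c_1^2+2r(r-\chi).$$
Write $\m_v$ for the Gieseker moduli space. In the cases studied here all its points are stable, so it is smooth of dimension $\langle v,v\rangle+2$.

Two vectors $v,w$ are {\it orthogonal} if $\chi(E\otimes F)=0$ for classes $E,F$ with these vectors. Fix such an $F$. Every family $\mathcal E$ of sheaves with vector $v$ determines a line bundle on its base,
\begin{equation}\label{thetadef}
\Theta_w=\det\mathbf Rp_{\star}(\mathcal E\otimes q^{\star}F)^{-1},
\end{equation}
where $p$ and $q$ always denote the projections to the base and to the surface. This line bundle descends to $\m_v$, where it depends only on $w$; see \cite{LP}, \cite[Chapter 8]{HL}.

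Suppose that $H^2(E\otimes F)=0$ on $\m_v\times\m_w$, as stability guarantees in the theorems below. Two torsion-free sheaves on a smooth surface have no higher Tor, so the cohomology of $E\otimes F$ is locally computed by a square matrix. Its determinant is a canonical section $\delta$ of
$$\mathcal D=\det\mathbf R\Gamma(E\otimes F)^{-1},$$
vanishing exactly where $H^0(E\otimes F)\neq0$. The seesaw principle gives an isomorphism $\mathcal D\cong\Theta_w\boxtimes\Theta_v$, unique up to a scalar. It turns $\delta$ into a section $\theta$ of $\Theta_w\boxtimes\Theta_v$, that is, into a linear map
$$\mathsf D:H^0(\m_v,\Theta_w)^{\vee}\to H^0(\m_w,\Theta_v).$$
Le Potier's strange duality problem asks when $\mathsf D$ is an isomorphism. The early results are surveyed in \cite{MO1}.

Marian and Oprea \cite{MOY} proved the isomorphism in arbitrarily high ranks for generic $K3$ surfaces. They start on an elliptic $K3$, where O'Grady \cite{OG} identifies the moduli spaces with Hilbert schemes away from codimension $2$. They match the theta divisors by a Fourier-Mukai calculation and a study of three boundary divisors. To deform the result, they use a vanishing theorem and the Riemann-Roch formula on $\m_v$, together with Yoshioka's estimates for a change of polarization. The later treatments known to us also reduce to the Hilbert scheme, by Fourier-Mukai transforms \cite{MO3}, \cite{Ma} or by Bridgeland wall-crossing \cite{C}.

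\subsection{Results}\label{results}

Without using any of these steps, we prove

\begin{theorem}\label{generic}
Fix a degree $H^2\geq4$ and orthogonal Mukai vectors $v,w$ of ranks $r,s\geq2$ satisfying
\begin{itemize}
\item[(i)] $c_1(v)=c_1(w)=H$,
\item[(ii)] $\chi(v)+\chi(w)\leq0$,
\item[(iii)] $\langle v,v\rangle\geq-2$ and $\langle w,w\rangle\geq-2$.
\end{itemize}
Then $\mathsf D$ is an isomorphism for all $(X,H)$ in a nonempty Zariski open subset of the moduli space of primitively polarized $K3$ surfaces.
\end{theorem}

This contains Theorems 1 and 1A of \cite{MOY}. There $\chi(v)\leq0$ and $\chi(w)\leq0$, which implies (ii) and (iii), and orthogonality then gives
$$H^2=r(s-\chi(w))+s(r-\chi(v))\geq8.$$
The bounds $\langle v,v\rangle\geq2(r-1)(r^2+1)$ and $\langle w,w\rangle\geq2(s-1)(s^2+1)$ of \cite{MOY} play no role here.

On the way we recover the elliptic statements, Theorems 2 and 3 of \cite{MOY}. Let $X$ be an elliptic $K3$ surface whose Picard group is generated by a section $\sigma$ and the fiber class $f$. We use a suitable polarization. For sheaves of fiber degree $1$ with vector $v$ or $w$, semistability and stability then both amount to being torsion-free and stable on the general fiber.

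\begin{theorem}\label{elliptic}
Let $v,w$ be orthogonal vectors of ranks $r,s\geq2$ on this surface, with $\langle v,v\rangle,\langle w,w\rangle\geq-2$. If
\begin{itemize}
\item[(i)] $c_1(v)\cdot f=c_1(w)\cdot f=1$,
\item[(ii)] $\langle v,v\rangle+\langle w,w\rangle\geq2(r+s)^2$,
\end{itemize}
then $\theta\neq0$ and $\mathsf D$ is an isomorphism.
\end{theorem}

Both theorems are proved by exhibiting a {\it frame}. By this we mean points $E_1,\ldots,E_N\in\m_v$ and $F_1,\ldots,F_N\in\m_w$ such that
\begin{itemize}
\item[(a)] the matrix $\left(\theta(E_i,F_j)\right)$ is invertible;
\item[(b)] a section of $\Theta_w$ vanishing at every $E_i$ is zero, and so is a section of $\Theta_v$ vanishing at every $F_j$.
\end{itemize}
By (a) the rank of $\mathsf D$ is at least $N$, and by (b) its source and target have dimension at most $N$. So a frame forces $\mathsf D$ to be an isomorphism.

Section 2 constructs a frame on the elliptic surface. Section 3 shows that, when the surface is deformed to Picard rank $1$, any deformations of these bundles are stable and again form a frame.

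Besides textbook material, we use two general facts about a projective $K3$ surface.
\begin{itemize}
\item[(A)] Simple sheaves with vector $v$ form a smooth algebraic space of dimension $\langle v,v\rangle+2$, over which their moduli stack is a $\mathbb G_m$-gerbe. In a family of $K3$ surfaces over which the determinant extends, this stack is smooth over the base. Indeed, the trace identifies the obstruction to deforming a simple sheaf with that of its determinant. See \cite{Mu}, \cite[\S\S4.5, 6.2]{HL}.
\item[(B)] If $\m_v$ is nonempty and all its points are stable, then it is connected \cite[Theorem 4.1]{KLS}.
\end{itemize}

\subsection{Attributions}

Deforming a finite configuration of bundles is Belkale's strategy for generic curves \cite{B}. The degeneration to an elliptic $K3$ and the use of fiberwise inversion come from \cite{MOY}. The rigid bundles and Lemma \ref{curve} go back to Atiyah \cite{A} and to Friedman, Morgan and Witten \cite{FMW}; see also \cite{OG}. Describing moduli by modifications of a rigid bundle is due to Friedman \cite{F} and Yoshioka \cite{Y}. Alternating forms describe sections over the Hilbert scheme in \cite{EGL}, a calculation like \eqref{lambda} is made in \cite{MO3}, and the stability test in Section 3 is Hoppe's \cite{Ho}.

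The closest precedent for Section \ref{framesec} is the preprint \cite{MO2}. It uses the same connecting maps for a single modification, and obtains the elliptic duality for $r+s$ even under the assumption that $\theta\neq0$. What we add is the frame itself, and the observation that both of its properties pass to the generic surface without any comparison of polarizations.

\section{A frame on the elliptic $K3$ surface}\label{ell}

Let $\pi:X\to\mathbb P^1$, $v$ and $w$ be as in Theorem \ref{elliptic}. All fibers of $\pi$ are integral, and $\sigma^2=-2$, $\sigma\cdot f=1$, $f^2=0$. The class $\sigma+2f$ is big and nef. Put
$$\chi=\chi(v),\quad\chi'=\chi(w),\quad a=\frac{\langle v,v\rangle}2+1,\quad b=\frac{\langle w,w\rangle}2+1,\quad n=a+b.$$
The formula for $\langle v,v\rangle$ gives
\begin{equation}\label{c1}
c_1(v)=\sigma+(a-r(r-\chi))f,\qquad c_1(w)=\sigma+(b-s(s-\chi'))f.
\end{equation}
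The orthogonality relation $c_1(v)\cdot c_1(w)=r(s-\chi')+s(r-\chi)$ becomes
\begin{equation}\label{n}
n=2+(r+s)(r+s-\chi-\chi').
\end{equation}
Hypothesis (ii) of Theorem \ref{elliptic} is therefore equivalent to $\chi+\chi'\leq0$.

\subsection{Two rigid bundles}

The following observation will be used twice.

\begin{lemma}\label{curve}
Let $0\to A\to G\to Q\to0$ be a nonsplit extension on a smooth elliptic curve, with $Q$ stable of degree $1$. If $A=\cO$, then $G$ is stable. If $A$ is stable of degree $-1$, then $G$ is semistable.
\end{lemma}

\begin{proof}
It suffices to exclude a subsheaf $G'\subsetneq G$ of positive degree. Since $\deg(G'\cap A)\leq0$, the image of $G'$ in $Q$ has positive degree, and so equals $Q$. Then $G'\cap A$ is a proper subsheaf of $A$ of degree $0$. It must be zero, and $G'$ splits the extension.
\end{proof}

\begin{lemma}\label{rigid}
There are bundles $V_k$ on $X$, with $V_1=\cO(\sigma)$ and
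\begin{equation}\label{tower}
0\to\cO\to V_{k+1}\to V_k(-2f)\to0,
\end{equation}
such that $\chi(V_k)=1$, the dual $V_k^{\vee}$ has no sections on any fiber, and $V_k$ is stable on the smooth fibers.
\end{lemma}

\begin{proof}
The assertions hold for $V_1$. Given $V_k$, the sheaf $R^1\pi_{\star}(V_k^{\vee}(2f))$ is a line bundle compatible with base change, while $\pi_{\star}(V_k^{\vee}(2f))=0$. This line bundle has Euler characteristic $-\chi(V_k(-2f))=1$, so it is trivial. A generator defines an extension \eqref{tower} which is nonsplit on every fiber. Nonsplitting shows that $V_{k+1}^{\vee}$ has no sections on any fiber, and Lemma \ref{curve} gives stability. Finally, $\chi(V_{k+1})=2-1=1$.
\end{proof}

We set
$$V=V_r((\chi-1)f),\qquad W=V_s((\chi'-1)f).$$
Since $c_1(V_k)=\sigma-k(k-1)f$, comparison with \eqref{c1} yields
\begin{equation}\label{vectors}
v=v(V)+a\,(0,f,0),\qquad w=v(W)+b\,(0,f,0).
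\end{equation}
For any line bundle $\eta$ of degree $\leq0$ on any fiber, we have
\begin{equation}\label{vanish}
H^0(f,V^{\vee}\otimes\eta)=0.
\end{equation}
This is Lemma \ref{rigid} when $\eta$ is trivial. Otherwise it follows by filtering $V^{\vee}|_f$ with quotients $\cO_f$ and $\cO_f(-\sigma)$. Filtering $W^{\vee}|_f$ in the same way gives
\begin{equation}\label{vanish2}
H^0(f,V^{\vee}\otimes W^{\vee})=0\quad\text{on every fiber.}
\end{equation}
In particular $H^2(V\otimes W)=0$.

By \eqref{tower}, the bundle $V\otimes W$ is filtered by line bundles $\cO(i\sigma-jf)$ with $j\geq2-\chi-\chi'>0$. These have no sections, since they meet $\sigma+2f$ negatively. Orthogonality and \eqref{vectors} give $\chi(V\otimes W)=-n$. Hence
\begin{equation}\label{coh}
h^0(V\otimes W)=0,\qquad h^1(V\otimes W)=n.
\end{equation}

\subsection{Modifications along fibers}

Let $X^{\circ}$ be the complement of the finitely many singular points of the fibers. A point $x\in X^{\circ}$ determines a line bundle of degree $0$ on the fiber $f_x$ through it,
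$$\xi_x=\cO_{f_x}(\sigma-x).$$
We also regard $\xi_x$ as a sheaf on $X$. By \eqref{vanish} and Serre duality,
\begin{equation}\label{ext}
\Ext^1(\xi_x,V)\cong\mathbb C,\qquad\Ext^0(\xi_x,V)=\Ext^2(\xi_x,V)=0.
\end{equation}

Let $U\subset(X^{\circ})^a$ consist of the tuples of distinct points with at most two points on each smooth fiber and at most one on each singular fiber. Its complement in $X^a$ has codimension at least $2$. For $Z=(x_1,\ldots,x_a)\in U$, let
\begin{equation}\label{EZ}
0\to V\to E_Z\to\xi_{x_1}\oplus\cdots\oplus\xi_{x_a}\to0
\end{equation}
be an extension whose components are all nonzero. By \eqref{ext} the sheaf $E_Z$ is unique up to isomorphism, and by \eqref{vectors} it has vector $v$. Starting from $W$, we obtain in the same way sheaves $F_{Z'}$ with vector $w$, indexed by $b$-tuples.

\begin{lemma}\label{mod}
The sheaf $E_Z$ is torsion-free and simple, and it determines $Z$ up to order. It is locally free if the $x_i$ lie on distinct smooth fibers.
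\end{lemma}

\begin{proof}
By \eqref{vanish} and duality on $f_x$, there is a nonzero map $\xi_x\to V|_{f_x}$, unique up to a scalar. It is injective because $f_x$ is integral. On a smooth fiber its image is a subbundle, since $V|_{f_x}$ is stable of slope $1/r<1$. Two distinct points of that fiber give nonisomorphic line subbundles, whose sum as subsheaves is therefore direct.

Let $C$ be the reduced union of the fibers meeting $Z$. We have obtained an injection
$$\bigoplus\xi_{x_i}\hookrightarrow V|_C\cong V(C)/V.$$
Its preimage in $V(C)$ is an extension of the form \eqref{EZ}. It is torsion-free, so no component splits, and thus it is $E_Z$. For points on distinct smooth fibers, $V(C)/E_Z$ is a vector bundle on $C$, so $E_Z$ is locally free.

The sheaf $E_Z$ is stable on the general fiber. A traceless endomorphism therefore vanishes there, hence everywhere, and $E_Z$ is simple. Finally, $\Hom(V,\xi_x)=0$ by \eqref{vanish}, so $\Hom(E_Z,\xi_x)\neq0$ exactly when $x$ is one of the $x_i$.
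\end{proof}

\subsection{Theta functions as alternating forms}

Let $\ms_v$ be {\it any} connected open substack of the stack of simple sheaves which contains all the $E_Z$, and choose $\ms_w$ likewise. Define $\Theta_w$ on $\ms_v$ by \eqref{thetadef}, using any vector bundle $F$ with vector $w$, and similarly $\Theta_v$ on $\ms_w$.

The line bundle
$$L=\cO\left((r+s)(\sigma+2f)-(\chi+\chi')f\right)$$
on $X$ is big and nef. Hence $h^0(L)=2+L^2/2=n$, by \eqref{n}.

\begin{proposition}\label{upper}
Restriction to the sheaves $E_Z$ gives an injection
$$H^0(\ms_v,\Theta_w)\hookrightarrow\Lambda^aH^0(X,L)\subset H^0(X^a,L^{\boxtimes a}).$$
Similarly, $H^0(\ms_w,\Theta_v)$ injects into $\Lambda^bH^0(X,L)$.
\end{proposition}

\begin{proof}
Let $Y=X^{\circ}\times_{\mathbb P^1}X$, a divisor of $\cO(f)\boxtimes\cO(f)$ in $X^{\circ}\times X$, and let $\Delta\subset Y$ be the diagonal. The $\xi_x$ form the flat family $\Xi=I_{\Delta/Y}\otimes q^{\star}\cO(\sigma)$, whose class in $K$-theory is
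$$\left(\cO-\cO(-f)\boxtimes\cO(-f)-\cO_{\Delta}\right)\otimes q^{\star}\cO(\sigma).$$
For a bundle $G$ on $X$, put $\lambda(G)=\det\mathbf Rp_{\star}(\Xi\otimes q^{\star}G)$. Then
\begin{equation}\label{lambda}
\lambda(G)^{-1}=\det(G(\sigma))\otimes\cO\left(-\chi(G(\sigma-f))\,f\right)\quad\text{on }X^{\circ}.
\end{equation}
For $G=V^{\vee}\oplus F$ we have $c_1(G)=mf$ for some $m$, and Riemann-Roch gives
$$\chi(G(\sigma-f))=\chi+\chi'+m-2(r+s).$$
Substituting in \eqref{lambda}, we find
\begin{equation}\label{L}
\lambda(V^{\vee})\otimes\lambda(F)\cong L^{-1}.
\end{equation}

By \eqref{ext} and relative duality, the lines $\Ext^1(\xi_x,V)$ form the line bundle $A=\lambda(V^{\vee})$, and there is a universal extension of $\Xi\otimes p^{\star}A$ by $q^{\star}V$. Its pullbacks under the $a$ projections $U\to X^{\circ}$ are the components of an extension
\begin{equation}\label{family}
0\to q^{\star}V\to\mathcal E\to\bigoplus_{i=1}^a\mathrm{pr}_i^{\star}(\Xi\otimes p^{\star}A)\to0
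\end{equation}
on $U\times X$, with fibers $E_Z$. By Lemma \ref{mod}, the map from $U$ to the space of simple sheaves has finite fibers. Both spaces have dimension $2a$, and $\ms_v$ is smooth and connected, so $U\to\ms_v$ is dominant. Pullback of sections is therefore injective.

The complex $P=A\otimes\mathbf Rp_{\star}(\Xi\otimes q^{\star}F)$ on $X^{\circ}$ has rank $\chi(\xi_x\otimes F)=1$. Its determinant is $L^{-1}$ by \eqref{L}. Up to a constant line, \eqref{family} now gives
$$\Theta_w|_U=\det\left(\bigoplus_i\mathrm{pr}_i^{\star}P\right)^{-1}\cong L^{\boxtimes a}.$$
The symmetric group acts on \eqref{family}, trivially on $V$ and by permuting the summands. Sections coming from $\ms_v$ are invariant under this action. Since $P$ has odd rank, interchanging two summands acts on the determinant as {\it minus} the interchange of the two tensor factors. The pulled back sections are thus alternating sections of $L^{\boxtimes a}$. They extend from $U$ to $X^a$, because the complement has codimension at least $2$.
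\end{proof}

\subsection{Diagonalizing the theta pairing}\label{framesec}

For $x$ on a smooth fiber, let $-x$ be its inverse in the group law, so that $\xi_{-x}=\xi_x^{-1}$. Take points $x_1,\ldots,x_n$ on distinct smooth fibers. For subsets $I,J\subset\{1,\ldots,n\}$ with $|I|=a$ and $|J|=b$, consider the vector bundles
$$E_I=E_{(x_i)_{i\in I}},\qquad F_J=F_{(-x_j)_{j\in J}}.$$
There are $\binom na$ of each kind. By \eqref{vanish2} and Serre duality, any sheaf which agrees with $V\otimes W$ away from finitely many fibers has no $H^2$. In particular $H^2(E_I\otimes F_J)=0$.

\begin{proposition}\label{frame}
The points $x_1,\ldots,x_n$ can be chosen so that
\begin{itemize}
\item[(a)] $H^0(E_I\otimes F_J)=0$ if and only if $J$ is the complement of $I$;
\item[(b)] a section of $\Theta_w$ on $\ms_v$ vanishing at every $E_I$ is zero, and so is a section of $\Theta_v$ on $\ms_w$ vanishing at every $F_J$.
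\end{itemize}
\end{proposition}

We need one more lemma. Let $x$ lie on a smooth fiber $f$. The product of the inclusions $\xi_x\subset V|_f$ and $\xi_x^{-1}\subset W|_f$ is a section $\tau_x$ of $(V\otimes W)|_f$, defined up to a scalar. Let
$$u_x\in H^1(X,V\otimes W)$$
be its image under the connecting map of
$$0\to V\otimes W\to V\otimes W(f)\to(V\otimes W)|_f\to0.$$

\begin{lemma}\label{span}
Let $e$ be a nonzero linear form on $H^1(V\otimes W)$. On a general fiber, $e(u_x)=0$ for only finitely many $x$.
\end{lemma}

\begin{proof}
By Serre duality and \eqref{vanish2}, we may view $e$ in
$$\Ext^1(V,W^{\vee})=H^0\left(\mathbb P^1,R^1\pi_{\star}(V^{\vee}\otimes W^{\vee})\right),$$
where the direct image is locally free and compatible with base change. So $e$ restricts on a general fiber $f$ to a nonsplit extension
$$0\to W^{\vee}|_f\to G\to V|_f\to0.$$
By Lemma \ref{curve}, $G$ is semistable of degree $0$.

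The connecting map defining $u_x$ is dual to restriction to $f$. Thus $e(u_x)$ is the image of $e|_f$ under
$$H^1(f,V^{\vee}\otimes W^{\vee})\to H^1(f,\xi_x^{-1}\otimes W^{\vee})\to H^1(f,\xi_x^{-1}\otimes\xi_x)=\mathbb C.$$
The second arrow is a surjection between lines, hence an isomorphism. Therefore $e(u_x)=0$ exactly when $\xi_x\to V|_f$ lifts to $G$. In that case $\xi_x$ is one of the finitely many Jordan-H\"older factors of $G$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{frame}]
We choose the points one at a time. Given $x_1,\ldots,x_k$ with $k<n$, there are nonzero $e\in H^1(V\otimes W)^{\vee}$ and $\alpha,\beta\in H^0(L)$ such that
$$e(u_{x_i})=0,\qquad\alpha(x_i)=0,\qquad\beta(-x_i)=0\qquad(i\leq k),$$
since these spaces have dimension $n$. By Lemma \ref{span}, there is a point $x_{k+1}$ on a new smooth fiber at which all three expressions are nonzero. After $n$ steps the $u_{x_i}$ form a basis of $H^1(V\otimes W)$. Moreover, evaluation at the $x_i$, or at the $-x_i$, identifies $H^0(L)$ with $\mathbb C^n$.

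The values of an element of $\Lambda^aH^0(L)$ at the tuples $(x_i)_{i\in I}$ are then its coordinates in $\Lambda^a\mathbb C^n$. The same holds for $\Lambda^bH^0(L)$ and the tuples $(-x_j)_{j\in J}$. So (b) follows from Proposition \ref{upper}.

For (a), suppose first that $I$ and $J$ are complementary. Inside $V\otimes W(\sum f_{x_i})$ we have the exact sequence
$$0\to V\otimes W\to E_I\otimes F_J\to\bigoplus_{i\in I}(\xi_{x_i}\otimes W)\oplus\bigoplus_{j\in J}(V\otimes\xi_{x_j}^{-1})\to0.$$
The summand on $f_{x_k}$ is stable of degree $1$, so its sections are spanned by $\tau_{x_k}$. The connecting map sends these $n$ sections to the basis $u_{x_1},\ldots,u_{x_n}$. Together with \eqref{coh}, this gives $H^0(E_I\otimes F_J)=0$.

Otherwise there is an index $i\in I\cap J$, and \eqref{EZ} gives a surjection
$$E_I\otimes F_J\to\xi_{x_i}\otimes\xi_{x_i}^{-1}=\cO_{f_{x_i}}.$$
Its kernel agrees with $V\otimes W$ away from finitely many fibers, and so has no $H^2$. Hence $H^1(E_I\otimes F_J)$ surjects onto $H^1(\cO_{f_{x_i}})=\mathbb C$. As the Euler characteristic and $H^2$ of $E_I\otimes F_J$ vanish, $H^0(E_I\otimes F_J)\neq0$.
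\end{proof}

\begin{proof}[Proof of Theorem \ref{elliptic}]
The stacks of stable sheaves contain all the $E_Z$ and $F_{Z'}$, and they are connected by (B). Take them as $\ms_v$ and $\ms_w$. By Proposition \ref{frame}, the $E_I$ and $F_J$ form a frame.
\end{proof}

\section{The frame on a generic $K3$ surface}

We now prove Theorem \ref{generic}. Write $H^2=2\ell$, and let $X_0$ be an elliptic $K3$ surface as above. Since $\ell\geq2$, the class
$$H_0=\sigma+(\ell+1)f$$
is ample of degree $2\ell$. The vectors $v,w$ on $X_0$, with first Chern class $H_0$, satisfy the assumptions of Section \ref{ell}. We fix bundles $E_I$, $F_J$ as in Proposition \ref{frame}. We will not need to know whether they are $H_0$-stable.

The moduli stack of primitively polarized $K3$s of degree $2\ell$ is smooth and irreducible, and its very general member has Picard rank $1$ \cite[Chapters 5 and 6]{Hu}. Let $B$ be a connected \'etale neighborhood of $(X_0,H_0)$ over which the polarized family has a section. Put
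$$R=\mathbb C[[t]],\qquad K=\mathbb C((t)).$$
Map $\Spec R$ to $B$ by sending local coordinates at $(X_0,H_0)$ to algebraically independent elements of $tR$. Then $\Spec K$ maps to the generic point of $B$. We obtain a polarized family $\mathcal X\to\Spec R$ with special fiber $X_0$. Its geometric generic fiber has Picard group $\mathbb ZH$, because specialization of Picard groups is injective. We will construct a frame over $K$.

\subsection{Stability of the deformed sheaves}

Consider the stack over $R$ of simple torsion-free sheaves $E$ with vector $v$ on the fibers of $\mathcal X$, subject to
\begin{equation}\label{hoppe}
\Hom(\Lambda^jE,\cO)=0\quad\text{for }0<j<r.
\end{equation}
This condition is open. Indeed, it says that $H^2(\Lambda^jE)=0$, and both exterior powers and top direct images commute with base change. By (A), the stack is smooth over $R$.

All the sheaves $E_Z$ satisfy \eqref{hoppe}, since on the general elliptic fiber $\Lambda^jE_Z$ is semistable of positive degree. They are parametrized by the irreducible variety $U$, so they lie in one connected component of the special fiber of the stack. Delete the other components of the special fiber, and call the remaining open substack $\mathcal M_v$. Define $\mathcal M_w$ in the same way. Proposition \ref{frame} applies to the special fibers of $\mathcal M_v$ and $\mathcal M_w$.

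Over an algebraically closed extension of $K$, condition \eqref{hoppe} implies slope stability. To see this, let $Q$ be a torsion-free quotient of $E$ of rank $0<j<r$ and determinant $\cO(mH)$. There is a nonzero map $\Lambda^jE\to\cO(mH)$. If $m\leq0$ the target embeds in $\cO$, contrary to \eqref{hoppe}. So $m\geq1$, and $m/j>1/r$ as required.

From now on $\m_v$ and $\m_w$ denote the moduli spaces of $\mathcal X_K$. All their points are stable, because $c_1$ generates the geometric Picard group. By (A) and (B), they are smooth and geometrically integral. We have just shown that the generic fiber of $\mathcal M_v$ is open in the stack of stable sheaves. Consequently $\mathcal M_v$, $\mathcal M_w$ and $\mathcal M_v\times_R\mathcal M_w$ are integral. Also, nonzero sections of line bundles on $\m_v$ or $\m_w$ stay nonzero on the generic fibers of $\mathcal M_v$ or $\mathcal M_w$.

By smoothness and Hensel's lemma, the $E_I$ and $F_J$ extend to $R$-points
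$$\mathcal E_I\in\mathcal M_v(R),\qquad\mathcal F_J\in\mathcal M_w(R).$$
These are vector bundles on $\mathcal X$ with stable generic fibers. Using one of each kind in \eqref{thetadef}, we define $\Theta_w$ on all of $\mathcal M_v$ and $\Theta_v$ on all of $\mathcal M_w$.

\subsection{Specialization of theta functions}

Both properties of a frame follow from one remark.
\begin{itemize}
\item[($*$)] Let $\mathcal Y$ be an integral stack, smooth over $R$, with nonempty connected special fiber $\mathcal Y_0$. Given a line bundle on $\mathcal Y$ and a nonzero section $\varphi$ over $\mathcal Y_K$, there is an integer $m$ such that $t^m\varphi$ extends to $\mathcal Y$ and is not identically zero on $\mathcal Y_0$. If $\varphi$ has no zeros, neither does this extension.
\end{itemize}
Indeed, $\mathcal Y$ is regular, and $\mathcal Y_0=\operatorname{div}(t)$ is the only prime divisor missing $\mathcal Y_K$. We take $-m$ to be the order of $\varphi$ along it.

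\begin{proposition}\label{lift}
The generic fibers of the $\mathcal E_I$ and $\mathcal F_J$ form a frame for $\m_v$ and $\m_w$.
\end{proposition}

\begin{proof}
For (a), let $\mathcal Y\subset\mathcal M_v\times_R\mathcal M_w$ be the open substack where $H^2(E\otimes F)=0$. It contains all the pairs $(\mathcal E_I,\mathcal F_J)$, and its special fiber is irreducible. The line bundle $\mathcal D$ and the section $\delta$ of Section \ref{setup} are defined on the whole of $\mathcal Y$. Over $\mathcal Y_K$ we have the isomorphism
$$\mathcal D\cong\Theta_w\boxtimes\Theta_v$$
pulled back from $\m_v\times\m_w$, which carries $\delta$ to $\theta$. By ($*$), it extends to an isomorphism on $\mathcal Y$ after multiplication by a power of $t$. Rescale $\theta$ accordingly.

Now trivialize the theta bundles along the $R$-points $\mathcal E_I$ and $\mathcal F_J$. The matrix $\left(\theta(\mathcal E_I,\mathcal F_J)\right)$ has entries in $R$. By Proposition \ref{frame}(a), an entry is nonzero modulo $t$ exactly when $J$ is the complement of $I$. So the determinant is a unit.

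For (b), suppose that a nonzero section of $\Theta_w$ on $\m_v$ vanishes at the generic fibers of all the $\mathcal E_I$. By ($*$), a multiple of it extends to $\mathcal M_v$ with nonzero restriction to the special fiber. The extension vanishes along each $\mathcal E_I$, so this restriction vanishes at each $E_I$. This contradicts Proposition \ref{frame}(b). The same argument applies to $\m_w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{generic}]
The section of the family over $B$ allows us to represent $v$ and $w$ by $K$-theory classes on its total space. Over a dense open subset of $B$, the relative moduli spaces consist of stable sheaves and carry $\Theta_w$, $\Theta_v$ and $\theta$. After shrinking this subset, the direct images of the theta bundles are locally free and commute with base change. Then $\mathsf D$ is a morphism of vector bundles.

By Proposition \ref{lift}, this morphism becomes an isomorphism over the extension $K$ of the function field of $B$. It is therefore an isomorphism over a dense open subset of $B$. The image of that subset in the moduli space of polarized $K3$ surfaces is the required open set.
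\end{proof}

\end{document}
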